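\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\poly}{poly}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}

\title{A Simple Optimal Static Dictionary from Two Primes and an FFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Liang, Yu, Zhang, and Zhou showed that $n$ key-value pairs, with keys in $[U]$ and values in $[\sigma]$, can be stored in $\log\binom{U}{n}+n\log\sigma+\poly\log n$ bits with worst-case constant query time, given a lookup table and a hash function of $n^\eps$ bits. We give a short proof of their theorem. It rests on two observations:
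\begin{itemize}
\item The retrieval structure at the heart of the dictionary can be the circuit of the fast Fourier transform, with a random field element in place of the root of unity.
\item Every bucket of the dictionary can be written with digits from the same two prime fields. The space bound then follows from the binomial theorem.
\end{itemize}
\end{abstract}

\section{Introduction}

A \defn{static dictionary} represents $n$ distinct keys from $[U]$, each carrying a value from $[\sigma]$. A query names an element of $[U]$ and receives either its value or the answer that it is not a key. Counting the inputs shows that a dictionary needs
\[
\OPT:=\log\binom Un+n\log\sigma
\]
bits. Whatever it uses beyond this is its \defn{redundancy}.

For membership queries in worst-case constant time, P\v{a}tra\c{s}cu~\cite{Pat08} obtained redundancy $n/\poly\log n$. Yu~\cite{Yu20} reached $n^\eps$ with constant \emph{expected} time. Hu, Liang, Yu, Zhang, and Zhou~\cite{HLYZZ} then obtained redundancy $n^\eps$ with constant time in the worst case. This paper gives a simpler proof of their main theorem.

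\begin{theorem}[{\cite[Theorem 1.1]{HLYZZ}}]\label{thm:main}
Fix constants $\eps,c>0$, and let $2n\le U\le\poly n$ and $1\le\sigma\le\poly n$. On a word RAM with words of $w=\Theta(\log n)$ bits, there is a static dictionary that occupies $\OPT+O(\log^8 n)$ bits and has the following properties.
\begin{itemize}
\item It uses a lookup table that depends only on $n,U,\sigma$, and a random hash function drawn independently of the input. Each takes at most $n^\eps$ bits.
\item On every input, the construction succeeds with probability $1-O(n^{-c})$.
\item After a successful construction, every query is answered correctly in worst-case constant time.
\end{itemize}
\end{theorem}

We keep the plan of~\cite{HLYZZ}: hash the keys into small buckets, encode each bucket almost optimally, and store the variable-length encodings together by means of an augmented retrieval structure. The difficulty is in the last step and in accounting for its space. There we make three changes.
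\begin{itemize}
\item The word RAM retrieval structure of~\cite{HLYZZ} hashes rows into a tree of Cauchy blocks using a highly independent hash function. It adds filler rows, proves full rank by elimination along the tree, and then sparsifies the matrix. We use one recurrence and one Vandermonde determinant (Lemma~\ref{lem:retrieval}).
\item The fractional parts of the encodings are stored in~\cite{HLYZZ} using a separate field for every bucket size, with a base conversion into and out of each retrieval structure. We use two fields, and have no fractional parts left to store.
\item The space is bounded in~\cite{HLYZZ} by an entropy comparison for an input-dependent distribution of bucket sizes, followed by Markov's inequality and resampling. Our total length is one explicit number, the same for all inputs (Lemma~\ref{lem:bucket}).
\end{itemize}
Beyond textbook material we cite three results, stated at the start of Section~\ref{sec:dict}: Yu's encoding of a polylogarithmic-size set of known size, the storage of a fixed-length array over a non-binary alphabet, and a bound on prime gaps. The proof in~\cite{HLYZZ} takes each of these, or a stronger form of it, as a black box. We use no lemma proved in that paper.

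\subsection{Related Work}

Constant worst-case query time goes back to Fredman, Koml\'os, and Szemer\'edi~\cite{FKS84}, and redundancy $o(\OPT)$ to Brodnik and Munro~\cite{BM99} and Pagh~\cite{Pag01}. Retrieval by solving a linear system was developed in~\cite{DP08,Por09}. Augmented retrieval was introduced in~\cite{HLYZZ} and studied further by Hu, Kuszmaul, Liang, Yu, Zhang, and Zhou~\cite{HKLYZZ}, who need only a linear-size augmented array and allow a polynomial key universe. Their redundancy is $O(\log^2n)$ with free randomness and $O(n^{0.67})$ without it, so their result does not directly give Theorem~\ref{thm:main}.

Several ideas below are borrowed. Using an entry of the augmented array to pay for one step of a long sum is the sparsification trick of~\cite{HLYZZ}; we apply it to the gates of the Cooley--Tukey circuit~\cite{CT65}. An analogy between augmented retrieval and catalytic computation~\cite{BCKLS} is drawn in~\cite{HKLYZZ}. Rounding alphabets up to primes, and proving full rank by viewing a determinant as a polynomial, also appear in~\cite{HLYZZ}. Lemma~\ref{lem:format} adapts the carry technique of Dodis, P\v{a}tra\c{s}cu, and Thorup~\cite{DPT10}. Our bucket header follows the variable-length encodings of~\cite{Pat08,Yu20}. Our hash function is a single Feistel round, as in~\cite{ANS10}, built from the class of Dietzfelbinger and Meyer auf der Heide~\cite{DM90}.

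\section{Technical Overview}

After hashing, each bucket has a universe of size $V$ and holds $B\pm\Delta$ keys, where $\Delta\ll B=\poly\log n$. A bucket whose size is known can be encoded almost optimally~\cite{Yu20}. We cannot just concatenate these encodings, because finding one of them would be a prefix-sum query, and constant-time prefix sums force a large redundancy~\cite{PV10}. Their lengths are also not integers, and we cannot afford to round each of them up.

\subsection{Retrieval data structures}

Suppose first that each bucket is a string over a field. Most of the string is a prefix of fixed length, which is easy to address. Give each of the remaining digits a virtual address in $[N]$. The addresses in use form a set $T$ that the query algorithm does not know.

A polynomial with $|T|$ coefficients can take any prescribed values at $|T|$ distinct points. So it stores these digits with no waste, but it is slow to evaluate. To make it fast, we store all $N\log N$ gate values of the FFT that evaluates it. This costs nothing, because each gate can also carry one digit of the fixed-length prefixes: we add that digit to the gate's output, and recover it later as the amount by which the gate's equation fails.

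Our fields need not contain an $N$-th root of unity, so we run the circuit with a random element in its place. A true root of unity appears only in the analysis.

\subsection{Fractional-length data structures}

Imagine that each element of $[U]$ is a key independently with probability $n/U$, and that values are uniform. A particular bucket content with $s$ keys then has probability proportional to $\lambda_0^{-s}$, where $\lambda_0=\sigma(U-n)/n$. Its ideal code length is therefore a constant plus $s\log\lambda_0$.

Now choose primes with $P/Q\approx\lambda_0$. For each additional key, we give the bucket \emph{one more digit in base $P$ and one fewer digit in base $Q$}. This realizes every ideal length with whole digits over two fields. Since the bucket sizes add up to $n$, the total length does not depend on the input.

\paragraph{Conventions.}
We write $[m]=\{0,\dots,m-1\}$, take logarithms in base $2$, and assume that $n$ is large and $\eps<1$. Arithmetic on $O(\log n)$-bit integers, including division, takes constant time. It suffices to bound the table and the hash function by $n^\eps\poly\log n$ bits, since we may then halve $\eps$.

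\section{Retrieval Data Structures}\label{sec:retrieval}

An \defn{augmented retrieval} structure~\cite{HLYZZ} stores a value $b_x$ for each $x$ in a set $T\subseteq[N]$, together with an array $a$. It must return any requested entry of $a$, and it must return $b_x$ when given $x\in T$. For $x\notin T$ it may return anything. In this section, a memory cell holds one element of $\F_p$.

\begin{lemma}\label{lem:retrieval}
Let $p\le\poly n$ be an odd prime, let $N=2^k\le n$ and $kN\le M\le\poly n$, and let $T\subseteq[N]$ have size $m$. For all but at most $kN^2$ elements $t\in\F_p$, the following holds.

Any values $b\in\F_p^T$ and any array $a\in\F_p^M$ have an augmented retrieval structure of exactly $m+M$ cells. Each query reads at most three cells and takes constant time. The query algorithm needs $p,N,m$ and constant-time access to $t^0,\dots,t^{N-1}$, but does not need $T$.
\end{lemma}

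\begin{proof}
We store all but the first $kN$ entries of $a$ verbatim. The circuit has layers $j=0,\dots,k$. The $N$ positions of layer $j$ are the pairs $(r,x)\in[2^{k-j}]\times[2^j]$. Number the positions of layers $1,\dots,k$ lexicographically, and call the corresponding $kN$ array entries $a_j(r,x)$.

Take a vector $y\in\F_p^m$, to be chosen below, and put $y_r=0$ for $r\ge m$. Define $z_0(r,0)=y_r$, and for $j\ge1$ define
\begin{equation}\label{eq:gate}
z_j(r,x)=z_{j-1}(r,x')+t^{dx}\,z_{j-1}(r+d,x')+a_j(r,x),
\qquad d=2^{k-j},\quad x'=x\bmod 2^{j-1}.
\end{equation}
The memory holds $y$ and the layers $z_1,\dots,z_k$, which makes $m+M$ cells in all. Rearranging~\eqref{eq:gate} recovers $a_j(r,x)$ from at most three cells, and the exponent $dx$ is less than $N$. We answer a retrieval query $x$ with the cell $z_k(0,x)$. It remains to choose $y$ so that this cell equals $b_x$ for all $x\in T$.

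Unrolling~\eqref{eq:gate} gives
\[
\bigl(z_k(0,x)\bigr)_{x\in T}=E(t)\,y+u,
\]
where $u$ does not depend on $y$. Here $E(X)$ is the $m\times m$ matrix over $\F_p[X]$ obtained by running the recurrence with $a=0$ and an indeterminate $X$ in place of $t$. Its entries have degree at most $kN$, so $\det E(X)$ has degree at most $kN^2$. A suitable $y$ exists whenever $\det E(t)\ne0$. Hence it suffices to show that $\det E(X)$ is not the zero polynomial.

Since $p$ is odd, the algebraic closure of $\F_p$ contains an element $\omega$ of multiplicative order $N$. With $t=\omega$ and $a=0$, induction on $j$ gives
\[
z_j(r,x)=\sum_{q\in[2^j]}y_{r+qd}\;\omega^{qdx},\qquad d=2^{k-j}.
\]
Indeed, $\omega^{2dx'}=\omega^{2dx}$, so the first two terms of~\eqref{eq:gate} supply the even and the odd $q$ respectively. Thus $E(\omega)=(\omega^{qx})_{x\in T,\,q\in[m]}$. This is a Vandermonde matrix with distinct nodes $\omega^x$, so $\det E(\omega)\ne0$.
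\end{proof}

\section{Word RAM Dictionary}\label{sec:dict}

We rely on the following published results.

\begin{fact}[{Yu~\cite[Lemma 28; see also Section 2.1]{Yu20}}]\label{fact:small}
Let $V\le\poly n$ and $s\le\min(V,\poly\log n)$. There are integers $M_s\ge0$ and $1\le K_s\le\poly n$ with $2^{M_s}K_s\le(1+1/n)\binom Vs$, and an encoding of the $s$-element sets $S\subseteq[V]$ by pairs in $\{0,1\}^{M_s}\times[K_s]$, with the following property. Given $V$, $s$, and word access to the encoding, the rank $|\{y\in S:y\le x\}|$ of any $x\in[V]$ can be computed in worst-case constant time, using a table of $O(n^\eps)$ bits that does not depend on $S$.
\end{fact}

\begin{fact}[{Dodis, P\v{a}tra\c{s}cu, and Thorup~\cite{DPT10}}]\label{fact:array}
For $m,K\le\poly n$, an array in $[K]^m$ can be stored in $\lceil m\log K\rceil$ bits so that any entry can be read in constant time, using $O(\log n)$ precomputed words that depend only on $m$ and $K$.
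\end{fact}

\begin{fact}[{Ingham~\cite{Ing37}}]\label{fact:prime}
For all sufficiently large $x$, the interval $[x,\,x+x^{2/3}]$ contains a prime.
\end{fact}

Set
\[
\ell=\lceil\log n\rceil,\qquad B=\ell^8,\qquad \Delta=\ell^5,\qquad V=\lceil BU/n\rceil,\qquad L=\lceil U/V\rceil .
\]
There will be $L$ \defn{buckets}, each with universe $[V]$. Keys are assigned to them by the next lemma, whose standard proof is in Appendix~\ref{app:hash}.

\begin{lemma}\label{lem:hash}
There is a random injection $\pi:[U]\to[L]\times[V]$ that is described by $O(n^\eps\log n)$ bits and evaluated in constant time, with the following property. For any fixed set of $n$ keys, with probability $1-O(n^{-c})$, every bucket $\{i\}\times[V]$ receives between $B-\Delta$ and $B+\Delta$ keys.
\end{lemma}

\subsection{Encoding of a bucket}

A \defn{format} $\mathcal S$ is a list of at most $\poly\log n$ positive integers, called radices, each at most $\poly n$. A string in this format has one digit in $[K]$ for each radix $K$. The \defn{size} $|\mathcal S|$ is the product of the radices. We first show that a string can be rewritten in a slightly larger format without losing fast access.

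\begin{lemma}\label{lem:format}
Let $\mathcal S,\mathcal T$ be formats with $|\mathcal T|\ge(1+1/n)|\mathcal S|$, and suppose that at most one radix of $\mathcal T$ is less than $n$. Then every string in format $\mathcal S$ can be encoded in format $\mathcal T$ so that each original digit is recoverable in constant time. The decoder uses a table of $\poly\log n$ bits that depends only on the two formats.
\end{lemma}

\begin{proof}
Let $R$ be the maximum of $n^2$ and all the radices. Greedily merge consecutive source digits into numbers $x_1\in[X_1],\dots,x_m\in[X_m]$, where every $X_j<R^4$, and $X_j\ge R^3$ for $j<m$. We write these numbers from left to right, passing along a carry $y_j\in[Y_j]$. Initially $y_0=0$ and $Y_0=1$.

In step $j<m$, take the shortest run of the next unused target digits whose size $W_j$ is at least $RY_{j-1}$. Then $G_j:=\lfloor W_j/Y_{j-1}\rfloor$ lies in $[R,R^2]$. Write the number
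\[
(x_j\bmod G_j)\,Y_{j-1}+y_{j-1}<W_j
\]
in this run, and carry $y_j=\lfloor x_j/G_j\rfloor$, which is less than $Y_j:=\lceil X_j/G_j\rceil$. In step $m$, write $x_mY_{m-1}+y_{m-1}$ in the shortest next run of size at least $X_mY_{m-1}$. Any remaining digits are set to zero.

We check that the target digits never run out. For $j<m$, both $G_j$ and $X_j/G_j$ are at least $R$, so
\[
W_jY_j\le(G_j+1)\,Y_{j-1}\,(X_j/G_j+1)\le(1+1/R)^2\,Y_{j-1}X_j .
\]
Multiplying these bounds, and using $(1+1/R)^{2m}\le1+1/n$, gives $W_1\cdots W_jY_j\le(1+1/n)X_1\cdots X_j$. So the digits still unused after step $j$ have size at least $Y_jX_{j+1}\cdots X_m$. This is enough for step $j+1$.

Each run has size $\poly n$, and hence consists of $O(1)$ digits. The number $x_j$ is read off from runs $j$ and $j+1$ (from run $m$ alone if $j=m$), and a source digit is extracted from $x_j$ by two divisions. All positions and divisors depend only on the formats, and we tabulate them.
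\end{proof}

We now give all buckets a common shape.

\begin{lemma}\label{lem:bucket}
There are primes $P,Q\in[n^{c+3},\poly n]$ and integers $H\le\poly n$ and $A=\Omega(\ell^7)$, depending only on $n,U,\sigma$, with the following properties.
\begin{enumerate}
\item A bucket with $B+e$ key-value pairs, where $|e|\le\Delta$, can be encoded by a \defn{header} in $[H]$, a \defn{$P$-string} in $[P]^{A+e}$, and a \defn{$Q$-string} in $[Q]^{A-e}$.
\item Given the header and access to the digits of the two strings, a query to the bucket takes constant time, using a fixed table of $n^\eps\poly\log n$ bits.
\item If $L$ such buckets hold $n$ keys in total, with $B+e_i$ in bucket $i$, then
\[
\sum_{i\in[L]}\bigl(\log H+(A+e_i)\log P+(A-e_i)\log Q\bigr)\le\OPT+O(B).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Parameters.} Let $\lambda_0=\sigma(U-n)/n\ge1$. Let $Q$ be the least prime that is at least $n^{c+3}$, and let $P$ be the least prime that is at least $\lambda_0Q$. Since $\lambda_0Q\ge n^3$, Fact~\ref{fact:prime} shows that $\lambda:=P/Q$ satisfies
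\begin{equation}\label{eq:lambda}
\lambda_0\le\lambda\le(1+1/n)\lambda_0,
\qquad\text{and hence}\qquad
\frac n{2U}\le\frac\sigma\lambda\le\frac n{U-n}\le1 .
\end{equation}
Define
\[
Z=\sum_{s=0}^V\binom Vs\sigma^s\lambda^{-s}=(1+\sigma/\lambda)^V .
\]
By~\eqref{eq:lambda}, $\log Z=\Theta(Vn/U)=\Theta(B)$. Let $A$ be the largest integer for which $C:=(PQ)^A\lambda^{-B}$ is at most $Z/n^2$. Then $n^2\le Z/C<n^2PQ$. Since $1\le\lambda\le PQ\le\poly n$, we have $A=\Omega(B/\ell)=\Omega(\ell^7)$ and $A=O(B)$. The point of these choices is that, for a bucket with $s=B+e$ keys, the two strings together have size
\[
P^{A+e}Q^{A-e}=C\lambda^s .
\]

\emph{Encoding.} Encode the $s$ keys by Fact~\ref{fact:small}, cut the resulting bit string into words, and append the element of $[K_s]$ and then the $s$ values in the order of their keys. The result is a string in a format $\mathcal S_s$ that depends only on $s$, and
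\[
|\mathcal S_s|\le(1+1/n)\binom Vs\sigma^s .
\]
Put $H_s=\lceil(1+1/n)|\mathcal S_s|/(C\lambda^s)\rceil$ and $H=\sum_{s=B-\Delta}^{B+\Delta}H_s$. By the definition of $Z$, and since $Z/C\ge n^2$,
\begin{equation}\label{eq:header}
H\le(1+1/n)^2\,Z/C+2\Delta+1\le\bigl(1+O(1/n)\bigr)\,Z/C .
\end{equation}
In particular, $H\le\poly n$. Use Lemma~\ref{lem:format} to rewrite the string as one digit in $[H_s]$, followed by $A+e$ digits in $[P]$ and $A-e$ digits in $[Q]$. Split $[H]$ into consecutive intervals of lengths $H_s$. The header is the point of the interval for $s$ whose offset is the digit in $[H_s]$.

\emph{Queries.} We first find the interval that contains the header. For this, store the $2\Delta+1$ left endpoints in a trie of fan-out $\lceil n^\eps\rceil$, and label each missing child with its interval. The trie has constant depth and takes $O(\Delta n^\eps)$ words. We now know $s$ and the digit in $[H_s]$, so Lemma~\ref{lem:format} gives constant-time access to the original string. Two rank queries tell us whether the queried element is a key and, if so, which value to read. We keep the tables of Fact~\ref{fact:small} and Lemma~\ref{lem:format} for each of the $2\Delta+1$ sizes.

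\emph{Total length.} The bucket sizes sum to $n$, so the sum in item~3 equals $L\log(HC)+n\log\lambda$. By~\eqref{eq:header} and $L\le n$, this is at most $L\log Z+n\log\lambda+O(1)$. Using $L\le U/V+1$ and~\eqref{eq:lambda},
\begin{align*}
L\log Z+n\log\lambda
&\le U\log\frac U{U-n}+n\log\frac{\sigma(U-n)}n+\log Z+O(1)\\
&=\log\frac{U^U}{n^n(U-n)^{U-n}}+n\log\sigma+O(B).
\end{align*}
The last fraction is at most $(U+1)\binom Un$, because $n$ is the most likely of the $U+1$ outcomes of a $\mathrm{Binomial}(U,n/U)$ variable. So the total is at most $\OPT+O(B)$.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply $\pi$ to the keys. We declare failure unless every bucket $i$ has $B+e_i$ keys with $|e_i|\le\Delta$. Encode each bucket by Lemma~\ref{lem:bucket}, and put the $L$ headers in an array.

\paragraph{Concatenating the strings.}
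We describe how to store the $P$-strings. The $Q$-strings are stored in the same way, with $-e_i$ in place of $e_i$.

The first $A-\Delta$ digits of all the $P$-strings, taken in order, form an array $a$ of length $M=L(A-\Delta)$. Bucket $i$ has $\Delta+e_i\le2\Delta$ further digits. Give the $j$-th of them, counting from zero, the address $2\Delta i+j$. Let $T$ be the set of addresses in use, and let $b_x$ be the digit at address $x$. The size $|T|=L\Delta+n-LB$ does not depend on the input.

Let $N=2^k$ be the least power of two that is at least $2\Delta L$. Then $N\le4\Delta L\le n$. Since $A=\Omega(\ell^7)$,
\[
kN\le4\ell^6L\le L(A-\Delta)=M .
\]
So Lemma~\ref{lem:retrieval} applies with $p=P$. We draw $t\in\F_P$ uniformly and independently of $\pi$, and hence of $T$. With probability at least $1-kN^2/P\ge1-n^{-c}$, all the $P$-strings are then stored in one array over $\F_P$ that has exactly as many cells as they have digits.

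\paragraph{Space.}
The dictionary now consists of three arrays, over $[H]$, $[P]$, and $[Q]$, whose lengths do not depend on the input. Store each of them by Fact~\ref{fact:array}. This exceeds the sum in item~3 of Lemma~\ref{lem:bucket} by at most three bits, so the space is $\OPT+O(\log^8n)$.

\paragraph{Queries.}
Given $x$, compute $\pi(x)=(i,r)$, read header $i$, and run the query algorithm of Lemma~\ref{lem:bucket} on $r$. It asks for $O(1)$ digits of the two strings of bucket $i$. Each is an entry of an array $a$, or a value $b_{x'}$ with $x'\in T$, at an address computed from $i$ and the position of the digit. By Lemma~\ref{lem:retrieval} and Fact~\ref{fact:array}, each is obtained in worst-case constant time.

\paragraph{The table and the hash function.}
The lookup table holds the parameters, the table of Lemma~\ref{lem:bucket}, and the constants of Fact~\ref{fact:array}. The hash function consists of $\pi$ and the map $j\mapsto t^j$ on $[N]$ for each of the two fields. To represent such a map, let $D=\lceil n^\eps\rceil$ and store $t^{uD^v}$ for all $u\in[D]$ and $0\le v\le1/\eps$. Writing $j$ in base $D$ expresses $t^j$ as a product of $O(1)$ stored elements. The table and the hash function thus take $n^\eps\poly\log n$ bits, and neither depends on the input.

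The construction can fail only through $\pi$ or one of the two elements $t$, so it succeeds with probability $1-O(n^{-c})$.
\end{proof}

\section{Discussion and Open Questions}

\paragraph{Construction time.}
Apart from the calls to Yu's encoder, every step above plainly takes polynomial time; the main work is solving two linear systems. Near-linear construction time is posed as an open question in~\cite{HLYZZ}. If $P$ and $Q$ are both $1$ modulo $N$, then $t$ can be a true root of unity and both systems become polynomial interpolation. This suggests a route to that question, which we have not carried out.

\paragraph{Randomness.}
Lemma~\ref{lem:retrieval} does not really need randomness, since one of any $kN^2+1$ candidates for $t$ works. The essential use of hashing is to keep the bucket sizes close to $B$. Can the same bounds be reached by a construction that never permutes the universe?

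\appendix
\section{Proof of Lemma~\ref{lem:hash}}\label{app:hash}

\begin{proof}
From $n/(B+1)\le U/V\le L\le n/B+1$ we get $|n/L-B|\le1$.

Let $D=\lceil n^\eps\rceil$, let $d$ be a large constant, and fix a prime $q\le\poly n$ with $q\ge\max(V,LD)$. Draw a uniformly random polynomial of degree less than $d$ over $\F_q$. For $r\in[V]$, reduce its value at $r$ modulo $LD$, and read the result as a pair $(f(r),g(r))\in[L]\times[D]$. These pairs are $d$-wise independent, and each takes any given value with probability at most $2/(LD)$. Independently, draw a uniformly random table $\tau:[D]\to[L]$.

Write $x\in[U]$ as $rL+a$, with \defn{row} $r\in[V]$ and \defn{column} $a\in[L]$. Set
\[
\pi(x)=\bigl(a+f(r)+\tau(g(r)),\ r\bigr),
\]
where all arithmetic on columns is modulo $L$. This map is injective, and it meets the stated time and space bounds.

Let $\nu_{i,j}$ be the number of keys with $a+f(r)=i$ and $g(r)=j$. Keys counted by the same $\nu_{i,j}$ lie in different rows. A union bound over sets of $d$ keys in distinct rows gives
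\[
\Pr[\nu_{i,j}\ge d]\le n^d\Bigl(\frac2{LD}\Bigr)^d\le\Bigl(\frac{2(B+1)}D\Bigr)^d .
\]
For a large enough constant $d$, all $LD$ counts are therefore less than $d$ with probability $1-O(n^{-c})$.

Fix $f$ and $g$ for which this holds. Bucket $i$ receives $\sum_{j\in[D]}\nu_{i-\tau(j),\,j}$ keys. Over the choice of $\tau$, the terms are independent and lie in $[0,d]$, and their sum has mean $n/L$. By the Chernoff bound, the sum differs from its mean by more than $\Delta-1$ with probability $e^{-\Omega(\Delta^2/B)}=e^{-\Omega(\log^2n)}$. A union bound over the $L$ buckets completes the proof.
\end{proof}

\end{document}
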